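\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\setenumerate[1]{label=\normalfont(\arabic{enumi}),leftmargin=25pt}
\numberwithin{equation}{section}

\newcommand*{\CC}{\mathbb{C}}
\newcommand*{\PP}{\mathbb{P}}
\newcommand*{\QQ}{\mathbb{Q}}
\newcommand*{\RR}{\mathbb{R}}
\newcommand*{\Sym}{\mathfrak{S}}
\newcommand*{\rank}{\operatorname{rank}}
\newcommand*{\PGL}{\operatorname{PGL}}

\title{Maximally nodal cubic hypersurfaces of even dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

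\begin{document}

\begin{abstract}
We prove that for every even $n \geq 6$, the variety of $n$-dimensional cubic hypersurfaces with the maximal number of nodes is smooth and reducible. Each of its components is a single projective equivalence class. Besides the cubic of Goryunov and Kalker, it contains two inequivalent, complex conjugate cubics, which are defined over $\QQ(\sqrt{-1})$ and have no real model. As an example, we give the equations and the nodes of a new cubic sixfold with $56$ nodes.
\end{abstract}

\maketitle

\section{Introduction}

Let $X \subset \PP^{n+1}$ be a complex hypersurface with equation $f=0$. A singular point $P \in X$ is a \emph{node} if
\[
    \rank \left( \frac{\partial^2 f}{\partial z_i \partial z_j} \right)_P = n+1,
\]
and $X$ is \emph{nodal} if it has no other singularities. Write $\mu_n(d)$ for the largest number of nodes of a nodal hypersurface of dimension $n$ and degree $d$. For cubics this number is known in every dimension. The upper bound of Varchenko \cite{Varchenko} and the examples of Kalker \cite{Kalker} and Goryunov \cite{Goryunov} give
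\begin{equation}\label{eq: max}
    \mu_n(3) = \binom{n+2}{\lfloor (n+1)/2 \rfloor}.
\end{equation}
The first values are as follows.
\[
    \begin{array}{c|c|c|c|c|c|c|c}
        n & 2 & 3 & 4 & 5 & 6 & 7 & 8 \\ \hline
        \mu_n(3) & 4 & 10 & 15 & 35 & 56 & 126 & 210
    \end{array}
\]
For odd $n$ the maximum is attained by the \emph{Segre cubic} $\sum_{i=1}^{n+3} z_i = \sum_{i=1}^{n+3} z_i^3 = 0$. For even $n$ it is attained by the \emph{Goryunov--Kalker cubic}
\begin{equation}\label{eq: GK}
    2z_0 + \sum_{i=1}^{n+2} z_i = 2z_0^3 + \sum_{i=1}^{n+2} z_i^3 = 0.
\end{equation}

The next problem is to describe the cubics that attain \eqref{eq: max}. Following \cite{NSVar}, we denote by $\mathcal F_n(d,\nu)$ the \emph{nodal Severi variety}, the locally closed subset of $\lvert \mathcal O_{\PP^{n+1}}(d) \rvert$ formed by the nodal hypersurfaces with exactly $\nu$ nodes. In the introduction of \cite{NSVar}, Catanese asks when this variety is irreducible and when it is smooth. For maximally nodal cubics, it is irreducible in all the low dimensions. The Cayley cubic surface and the Segre cubic threefold are classically known to be unique up to projective equivalence; see \cite{Dolgachev} for the latter. Cubic fourfolds with $15$ nodes have moduli, but $\mathcal F_4(3,15)$ is shown to be irreducible in \cite{NSVar}. In higher odd dimension, Coughlan and Frapporti proved that the Segre cubic is locally rigid (see \cite{CatKummer,NSVar}), and its uniqueness is conjectured for $n=5$, and asked for in general, in \cite{NSVar}. In even dimension $n \geq 6$, as far as we know, \eqref{eq: GK} has been the only example.

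In this article we answer both of Catanese's questions for maximally nodal cubics of every even dimension $n \geq 6$. The variety is always smooth and never irreducible. The new cubics belong to the following family. Put $N = n-1$, and for $\tau \in \CC$ let
\[
    \ell = y_1+y_2+y_3+\tau y_4, \qquad C = y_1y_2y_3 + y_4(y_1y_2+y_1y_3+y_2y_3).
\]
The equations
\begin{equation}\label{eq: X_tau}
    \sum_{i=1}^N x_i = \ell(y), \qquad \sum_{i=1}^N x_i^3 = \ell(y)^3 + 6(\tau-1)^2\, C(y)
\end{equation}
define a cubic $X_\tau$ in a hyperplane $\PP^{n+1} \subset \PP^{N+3}$.

\begin{theorem}\label{thm: main}
    Let $n \geq 6$ be even, let $\mu = \mu_n(3)$, and let $\tau_\pm = -3 \pm 4\sqrt{-1}$.
    \begin{enumerate}
        \item The variety $\mathcal F_n(3,\mu)$ is smooth, and each of its irreducible components is a $\PGL_{n+2}(\CC)$-orbit.
        \item The cubics $X_{\tau_+}$ and $X_{\tau_-}$ are nodal and have $\mu$ nodes. Neither is projectively equivalent to a cubic defined over $\RR$, and each has projective automorphism group $\Sym_{n-1} \times \Sym_3$.
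        \item No two of $X_{\tau_+}$, $X_{\tau_-}$ and the Goryunov--Kalker cubic are projectively equivalent.
    \end{enumerate}
    In particular, $\mathcal F_n(3,\mu)$ has at least three connected components.
\end{theorem}

\begin{remark}
    The use of a sum of cubes subject to one linear relation comes from the cubics of Segre, Kalker and Goryunov. Obtaining nodes by matching critical values of polynomials in separate variables is the idea behind Chmutov's surfaces \cite{Chmutov}. In our setting, the values to be matched are $1$, $\frac19$ and $\frac1{25}$, whatever the dimension is. The problem thus becomes one about a cubic polynomial in three variables, and it leads to the equation $(\tau+1)(\tau^2+6\tau+25)=0$. The root $\tau=-1$ gives back \eqref{eq: GK}, and the other two roots are $\tau_\pm$. We do not determine the exact number of components.
\end{remark}

Part (1) is proved in Section~\ref{sec: rigidity}, using a vanishing theorem of Dimca and Saito. The nodes of $X_\tau$ are found in Section~\ref{sec: nodes}, and the three cubics are distinguished in Section~\ref{sec: proof}.

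\section{Rigidity of maximally nodal cubics}\label{sec: rigidity}

In this section $n=2h \geq 2$, and $X=(f=0) \subset \PP^{2h+1}$ is a nodal cubic with $\nu \geq 1$ nodes. Let $S$ be the homogeneous coordinate ring of $\PP^{2h+1}$, let $J \subset S$ be the ideal of the partial derivatives of $f$, and let $I \subset S$ be the ideal of the set of nodes. Since $X$ is nodal, $I$ is the saturation of $J$. The \emph{defect} in degree $k$ is
\[
    \delta(k) = \nu - \dim (S/I)_k .
\]

\subsection{The Jacobian ideal and the defects}

Let $H_1$ be the first homology of the Koszul complex of the partial derivatives. It is the module of relations $\sum a_i\, \partial_i f=0$ modulo the trivial ones, and such a relation has degree $\deg a_i+2$.

\begin{lemma}[{cf. \cite{DimcaDefects}}]\label{lem: Hilbert function}
    For every $k$, we have $\dim (H_1)_k = \delta(2h+2-k)$ and
    \begin{equation}\label{eq: Hilbert function}
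        \dim (S/J)_k = \binom{2h+2}{k} + \delta(2h+2-k).
    \end{equation}
\end{lemma}
\begin{proof}
    The ideal $J$ has height $2h+1$. Hence it is generated by a regular sequence of $2h+1$ quadrics together with one more quadric. Let $Q$ be the ideal of the regular sequence. The Koszul homology $H_p$ vanishes for $p \geq 2$, and
    \[
        H_1 \simeq \operatorname{Hom}_S(S/J,\, S/Q)(-2) = \operatorname{Hom}_S(S/I,\, S/Q)(-2).
    \]
    The canonical module of $S/Q$ is $(S/Q)(2h)$, so $H_1 \simeq \omega_{S/I}(-2h-2)$. By local duality, $\dim (\omega_{S/I})_{-k} = \delta(k)$, which gives the first assertion. The second follows because the Euler characteristic of the Koszul complex has generating function $(1+t)^{2h+2}$.
\end{proof}

\begin{theorem}[{\cite{DimcaHodge,DimcaSaito}}]\label{thm: Dimca-Saito}
    Let $m \geq 3$ be odd, and let $F$ be the equation of a nodal hypersurface of degree $d$ in $\PP^m$. Every homogeneous relation $\sum a_i\, \partial_i F=0$ with $\deg a_i < \frac12 md - m$ is a combination of the trivial relations.
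\end{theorem}

For $d=3$ and $m=2h+1$, this says that $(H_1)_k=0$ for $k \leq h+2$. By Lemma~\ref{lem: Hilbert function}, we obtain
\begin{equation}\label{eq: no defect}
    \delta(k)=0 \quad \text{for } k \geq h.
\end{equation}

\subsection{The nodal Severi variety}

We now assume that $h \geq 3$ and that $\nu = \mu = \binom{2h+2}{h}$.

\begin{proposition}\label{prop: I_3=J_3}
    We have $I_3=J_3$.
\end{proposition}
\begin{proof}
    By \eqref{eq: Hilbert function} and \eqref{eq: no defect}, both $(S/J)_{h+2}$ and $(S/I)_{h+2}$ have dimension $\mu$, so $J_{h+2}=I_{h+2}$. By \eqref{eq: no defect}, the ideal $I$ is $(h+1)$-regular, and hence is generated in degrees at most $h+1$. It follows that $J_k=I_k$ for all $k \geq h+2$.

    Since $h \geq 3$, this applies to $k=2h-1$, and \eqref{eq: Hilbert function} becomes $\mu = \binom{2h+2}{3}+\delta(3)$. In other words, $\dim (S/I)_3 = \binom{2h+2}{3}$. On the other hand, \eqref{eq: Hilbert function} for $k=3$ gives $\dim (S/J)_3 = \binom{2h+2}{3}$, because $\delta(2h-1)=0$. As $J \subseteq I$, the result follows.
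\end{proof}

\begin{corollary}\label{cor: orbits}
    For even $n \geq 6$, the variety $\mathcal F_n(3,\mu)$ is smooth and is a finite disjoint union of open $\PGL_{n+2}(\CC)$-orbits.
\end{corollary}
\begin{proof}
    Choose an affine chart containing all the nodes of $X$. A cubic form $f'$ close to $f$ has a unique critical point near each node $P$, and $(f'=0)$ is smooth away from these points. The critical value near $P$ is a holomorphic function of $f'$, whose differential at $f$ is evaluation at $P$. These $\mu$ functions vanish on $\mathcal F_n(3,\mu)$, so the Zariski tangent space of $\mathcal F_n(3,\mu)$ at $X$ is contained in $I_3/\CC f$. By Proposition~\ref{prop: I_3=J_3} this is $J_3/\CC f$, the tangent space of the orbit of $X$. Therefore $\mathcal F_n(3,\mu)$ is smooth at $X$ and the orbit is open. There are finitely many orbits by quasi-compactness.
\end{proof}

\section{Nodal cubics built from the Cayley cubic}\label{sec: nodes}

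Let $N=2h-1 \geq 3$, let $\ell$ be a nonzero linear form on $\CC^4$, and let $G$ be a cubic form on $\CC^4$. We consider the vector space
\[
    V = \Bigl\{ (x;y) \in \CC^N \times \CC^4 : \sum x_i = \ell(y) \Bigr\}
\]
and the cubic $X \subset \PP(V) \simeq \PP^{2h+1}$ defined by the restriction $f$ of $\sum x_i^3 - G(y)$ to $V$.

\subsection{Nodes and critical values}

Let $g$ be the restriction of $G$ to the affine space $(\ell=1) \simeq \CC^3$.

\begin{proposition}\label{prop: nodes}
    Assume that the plane cubic $(\ell=G=0) \subset \PP^3$ is smooth, and that all critical points of $g$ are nondegenerate. Then $X$ is nodal. Its nodes are the points $[\varepsilon;\, jp]$, where
    \[
        \varepsilon \in \{\pm 1\}^N, \qquad j = \sum \varepsilon_i > 0,
    \]
    and $p$ is a critical point of $g$ with $g(p)=1/j^2$.
\end{proposition}
\begin{proof}
    A nonzero vector $(x;y) \in V$ represents a singular point if and only if there is $\lambda \in \CC$ such that
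    \[
        3x_1^2 = \dots = 3x_N^2 = \lambda, \qquad dG_y = \lambda \ell .
    \]
    If $\lambda=0$, then $x=0$ and $\ell(y)=0$, so $[y]$ is a singular point of $(\ell=G=0)$. This is excluded. After rescaling we may thus assume that $\lambda=3$, so that $x=\varepsilon \in \{\pm1\}^N$. The integer $j=\sum \varepsilon_i$ is odd, and exactly one of the vectors $\pm(x;y)$ has $j>0$. For this vector, write $y=jp$ with $\ell(p)=1$. The remaining condition is $dG_p = (3/j^2)\,\ell$. By Euler's identity, it says that $p$ is a critical point of $g$ with value $1/j^2$.

    It remains to show that the kernel of the Hessian of $f$ at $P=(\varepsilon;jp)$ is $\CC P$. A vector $(\xi;\eta) \in V$ lies in this kernel if and only if there is $\kappa \in \CC$ such that
    \[
        6\varepsilon_1\xi_1 = \dots = 6\varepsilon_N \xi_N = \kappa, \qquad d^2G_{jp}(\eta,\,\cdot\,) = \kappa \ell .
    \]
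    The vector $P$ satisfies these equations with $\kappa=6$. Subtracting a multiple of $P$, we may assume $\kappa=0$. Then $\xi=0$, hence $\ell(\eta)=0$, and $\eta$ lies in the kernel of the Hessian of $g$ at $p$. Therefore $\eta=0$.
\end{proof}

There are $\binom{N}{(N-j)/2}$ sign vectors with sum $j$. To obtain many nodes, we should therefore place as many critical points as possible at the value $1$, then at $\frac19$, and then at $\frac1{25}$.

\subsection{The cubics $X_\tau$}

From now on we take $\ell=y_1+y_2+y_3+\tau y_4$ and $G=\ell^3+6(\tau-1)^2C$, so that $X=X_\tau$. The surface $(C=0)$ is the Cayley cubic. We assume that $\tau \notin \{-3,0,1,9\}$, and we put
\[
    s = \frac{2}{1-\tau}.
\]

\begin{lemma}\label{lem: critical points}
    The assumptions of Proposition~\ref{prop: nodes} hold. The function $g$ has eight critical points, listed in Table~\ref{tbl: critical points} up to permutations of $y_1,y_2,y_3$.
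\end{lemma}

\begin{table}[h!]
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|c|c}
    critical point & number & critical value \\ \hline
    $(1,0,0,0)$ and $(0,0,0,\frac1\tau)$ & $3+1$ & $1$ \\
    $\frac13(s,\,s,\,1-s,\,-s)$ & $3$ & $\frac19$ \\
    $\frac{1}{\tau(9-\tau)}(2\tau,\,2\tau,\,2\tau,\,3-\tau)$ & $1$ & $1+\frac{24(\tau-1)^2}{\tau(\tau-9)^2}$
\end{tabular}
\medskip
\caption{The critical points of $g$.}\label{tbl: critical points}
\end{table}

\begin{proof}
    Let $Z \subset \PP^3$ be the scheme on which $dC$ is proportional to $\ell$. It is defined by the three quadratic equations
    \[
        \partial_1 C = \partial_2 C = \partial_3 C, \qquad \partial_4 C = \tau\, \partial_1 C.
    \]
    For $\{a,b,c\}=\{1,2,3\}$ we have $\partial_a C-\partial_b C = (y_b-y_a)(y_c+y_4)$. So at a point of $Z$ the coordinates $y_1,y_2,y_3$ cannot be pairwise distinct, since they would then all equal $-y_4$. Two cases remain.
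    \begin{enumerate}
        \item If $y_1=y_2=y_3=\alpha$, the last equation is $3\alpha^2=\tau(\alpha^2+2\alpha y_4)$. Its solutions are $[0,0,0,1]$ and $[2\tau,2\tau,2\tau,3-\tau]$.
        \item If, up to order, $y_1=y_2=\alpha \neq y_3$, then $y_4=-\alpha$, and the last equation is $\alpha^2+2\alpha y_3=-\tau\alpha^2$. Its solutions are $[0,0,1,0]$ and $[s,s,1-s,-s]$. Here $s \neq 1-s$ because $\tau \neq -3$.
    \end{enumerate}
    Thus $Z$ has exactly eight points, and it is reduced by B\'ezout's theorem. The values of $\ell$ on the four vectors above are $\tau$, $\tau(9-\tau)$, $1$ and $3$. So $Z$ does not meet $(\ell=0)$, which shows that $(\ell=G=0)=(\ell=C=0)$ is smooth. In the chart $(\ell=1)$, the scheme $Z$ is the critical scheme of $g=1+6(\tau-1)^2C$. Hence the critical points are nondegenerate. The critical values follow from
    \[
        C(s,s,1-s,-s)=-s^2, \qquad C(2\tau,2\tau,2\tau,3-\tau)=4\tau^2(9-\tau). \qedhere
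    \]
\end{proof}

\begin{corollary}\label{cor: maximal}
    For $\tau \in \{-1,\tau_+,\tau_-\}$ and $n=2h \geq 6$, the cubic $X_\tau$ is nodal and has $\mu_n(3)$ nodes.
\end{corollary}
\begin{proof}
    The last value in Table~\ref{tbl: critical points} is $\frac1{25}$ if and only if
    \[
        0 = \tau(\tau-9)^2+25(\tau-1)^2 = (\tau+1)(\tau^2+6\tau+25).
    \]
    The roots are $-1$ and $\tau_\pm$. For these values, by Proposition~\ref{prop: nodes} and Lemma~\ref{lem: critical points}, the number of nodes is
    \[
        4\binom{N}{h-1}+3\binom{N}{h-2}+\binom{N}{h-3} = \sum_{k=0}^3 \binom3k \binom{N}{h-k} = \binom{2h+2}{h}.
    \]
    In the first equality we used $\binom{N}{h-1}=\binom Nh$.
\end{proof}

\begin{remark}\label{rmk: GK}
    The cubic $X_{-1}$ is the Goryunov--Kalker cubic. Indeed, put $w=y_1+y_2+y_3+y_4$. For $\tau=-1$ we have the identities
    \[
        \sum_{a=1}^3 (w-2y_a) - 2w = -\ell, \qquad \sum_{a=1}^3 (w-2y_a)^3 - 2w^3 = -\ell^3-24\,C.
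    \]
    So the substitution $z_0=-w$, $z_i=x_i$, $z_{N+a}=w-2y_a$ turns \eqref{eq: GK} into \eqref{eq: X_tau}. For general $\tau$, the cubic $X_\tau$ has $\mu_n(3)-1$ nodes. Thus one reaches $X_{\tau_\pm}$ from the Goryunov--Kalker cubic by smoothing a single node and then acquiring it again.
\end{remark}

\section{Proof of Theorem~\ref{thm: main}}\label{sec: proof}

In this section $N=2h-1 \geq 5$ and $\tau \in \{\tau_+,\tau_-\}$. We write $V_\tau$ and $f_\tau$ for the space $V$ and the form $f$ of Section~\ref{sec: nodes}. Our aim is to recover $\tau$ from the projective geometry of $X_\tau$. The main step is to show that the projection $(x;y) \mapsto y$ is intrinsic.

Let $u_1,\dots,u_N$ and $v_1,\dots,v_4$ be the standard bases of the two factors of $\CC^N \times \CC^4$. We consider the subspaces
\[
    W = \langle\, u_i-u_k : 1 \leq i<k \leq N \,\rangle, \qquad U = \langle\, v_a-v_b : 1 \leq a<b \leq 3 \,\rangle
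\]
of $V_\tau$. The projection $V_\tau \to \CC^4$ is surjective, and its kernel is $W$.

\begin{definition}
    We denote by $\mathcal E_\tau \subset \PP(V_\tau)$ the set of points $[v]$ whose polar quadric $\partial_v f_\tau$ has rank at most $2$.
\end{definition}

\begin{proposition}\label{prop: polars}
    The set $\mathcal E_\tau$ consists of the points $[u_i-u_k]$ with $1 \leq i<k \leq N$, and the points $[v_a-v_b]$ with $1 \leq a<b \leq 3$.
\end{proposition}
\begin{proof}
    The polar quadric of $v=(\xi;\eta)$ is the restriction to $V_\tau$ of $3\sum \xi_i x_i^2-\partial_\eta G$, where
    \[
        \partial_\eta G = 3\ell(\eta)\,\ell^2+6(\tau-1)^2\,\partial_\eta C, \qquad \partial_\eta C = \sum_{a<b} q_{ab}\, y_ay_b,
    \]
    and $q_{ab}=\eta_c+\eta_d$ for $\{a,b,c,d\}=\{1,2,3,4\}$. The points in the statement clearly have polars of rank $2$. For the converse, we note that $\partial_\eta C$ has no square terms, that it determines $\eta$, and that
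    \begin{equation}\label{eq: equal sums}
        q_{12}+q_{34} = q_{13}+q_{24} = q_{14}+q_{23}.
    \end{equation}

    Let $[v] \in \mathcal E_\tau$, and let $r$ be the number of nonzero $\xi_i$. If $r=N$, the restriction of the polar quadric to $W$ has rank at least $N-2 \geq 3$, which is impossible. So we may assume $\xi_N=0$. Using $x_1,\dots,x_{N-1},y_1,\dots,y_4$ as coordinates on $V_\tau$, we find
    \[
        r+\rank \partial_\eta G \leq 2.
    \]
    Recall also that $\ell(\eta)=\sum \xi_i$.
    \begin{enumerate}
        \item Suppose $r=2$. Then $\partial_\eta G=0$. The coefficient of $y_1^2$ gives $\ell(\eta)=0$, hence $\partial_\eta C=0$ and $\eta=0$. Thus $[v]=[u_i-u_k]$ for some $i \neq k$.

        \item Suppose $r=1$. Then $\ell(\eta) \neq 0$, and $\partial_\eta G=3\ell(\eta)\,m^2$ for a linear form $m$. So $m^2-\ell^2$ is a nonzero multiple of $\partial_\eta C \neq 0$. As it has no square terms, the coefficients of $m$ agree with those of $\ell$ up to sign. Hence, up to a scalar and a permutation of $y_1,y_2,y_3$, the quadric $\partial_\eta C$ is one of
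        \[
            (y_1+y_2)(y_3+\tau y_4), \qquad y_1(y_2+y_3+\tau y_4), \qquad y_4(y_1+y_2+y_3).
        \]
        The first two violate \eqref{eq: equal sums}, since $\tau \neq \pm1$. In the third case we may assume $\eta=(1,1,1,-1)$, and then
        \[
            \partial_\eta G = \frac3\tau \Bigl( (\tau+1)\,\ell^2-(\tau-1)^2(y_1+y_2+y_3-\tau y_4)^2 \Bigr).
        \]
        This has rank $2$, a contradiction.

        \item Suppose $r=0$. Then $\ell(\eta)=0$, and $\partial_\eta C$ is a nonzero product of two linear forms. As it has no square terms, the four variables can be divided into two groups so that each factor involves only one group.

        If one group is a single variable $y_a$, then the three coefficients $q_{ab}$ are equal by \eqref{eq: equal sums}. So $\eta$ is proportional to $v_1+v_2+v_3+v_4-2v_a$. The value of $\ell$ on this vector is $1+\tau$ or $3-\tau$, which contradicts $\ell(\eta)=0$.

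        If the groups are $\{y_a,y_b\}$ and $\{y_c,y_d\}$, then $q_{ab}=q_{cd}=0$, so $\eta=\alpha(v_a-v_b)+\beta(v_c-v_d)$. Since $\partial_\eta C$ factors, we have $0=q_{ac}q_{bd}-q_{ad}q_{bc}=-4\alpha\beta$. Thus $\eta$ is proportional to a difference of two basis vectors. Neither of them is $v_4$, because $\ell(\eta)=0$ and $\tau \neq 1$. \qedhere
    \end{enumerate}
\end{proof}

The group $\Sym_N \times \Sym_3$ acts faithfully on $X_\tau$ by permuting $x_1,\dots,x_N$ and $y_1,y_2,y_3$.

\begin{proposition}\label{prop: isomorphisms}
    Let $\tau,\tau' \in \{\tau_+,\tau_-\}$, and let $\varphi \colon V_\tau \to V_{\tau'}$ be a linear isomorphism which maps $X_\tau$ onto $X_{\tau'}$. Then $\tau=\tau'$, and $\varphi$ is a scalar multiple of an element of $\Sym_N \times \Sym_3$.
\end{proposition}
\begin{proof}
    The map $\varphi$ sends $\mathcal E_\tau$ onto $\mathcal E_{\tau'}$. Consider the lines which contain three points of $\mathcal E_\tau$. Since $W \cap U=0$, each of them lies in $\PP(W)$ or in $\PP(U)$. By Proposition~\ref{prop: polars}, there are $N-2 \geq 3$ such lines through $[u_i-u_k]$, and only one through $[v_a-v_b]$. It follows that $\varphi(W)=W$ and $\varphi(U)=U$. In particular, $\varphi$ induces a linear automorphism $\bar\varphi$ of $\CC^4$ which preserves
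    \[
        U=(y_4=y_1+y_2+y_3=0).
    \]

    Under the projection from $\PP(W)$, the nodes of $X_\tau$ map onto the eight points of Table~\ref{tbl: critical points}. The number of nodes over a point in the first, second and third row is, respectively,
    \[
        \binom{N}{h-1} > \binom{N}{h-2} > \binom{N}{h-3}.
    \]
    Hence $\bar\varphi$, acting on $\PP^3$, maps each row for $\tau$ to the same row for $\tau'$. From the first row we see that $\bar\varphi$ is a monomial matrix. Since it preserves $U$, after rescaling and composing with an element of $\Sym_3$ we may assume that $\bar\varphi=\operatorname{diag}(1,1,1,t)$.

    Put $s'=2/(1-\tau')$. Since $s \neq 1-s$ and $s' \neq 1-s'$, the second row gives
    \[
        [s,\,s,\,1-s,\,-ts] = [s',\,s',\,1-s',\,-s'].
    \]
    On both sides the first three coordinates have sum $1+s$ and $1+s'$, and the second and third coordinates have sum $1$. The latter shows that the two vectors are equal. Therefore $s=s'$ and $t=1$, that is, $\tau=\tau'$ and $\bar\varphi$ is the identity.

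    We regard the points $[u_i-u_k]$ as the edges of the complete graph on $N$ vertices. Two edges meet if and only if the line through the two points contains a third point of $\mathcal E_\tau$. As $N \geq 5$, the largest sets of pairwise meeting edges are the stars of the vertices, so $\varphi$ permutes these stars. After composing with an element of $\Sym_N$, we may thus assume that every $u_i-u_k$ is an eigenvector of $\varphi$. The relations $(u_i-u_k)+(u_k-u_l)=u_i-u_l$ then show that $\varphi$ acts on $W$ by a scalar $\lambda$.

    Finally, let $p$ be a critical point in the first row of Table~\ref{tbl: critical points}. Since $\bar\varphi$ is the identity, $\varphi$ permutes the vectors $(\varepsilon;p)$ with $\sum \varepsilon_i=1$. So it fixes their barycenter $b_p=(\frac1N,\dots,\frac1N;\,p)$, and multiplication by $\lambda$ permutes the vectors $(\varepsilon;p)-b_p \in W$. Each of these has $h$ of its $x$-coordinates equal to $1-\frac1N$ and the other $h-1$ equal to $-1-\frac1N$. This forces $\lambda=1$. The subspace $W$ and the four vectors $b_p$ span $V_\tau$, so $\varphi$ is the identity.
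\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
    Part (1) is Corollary~\ref{cor: orbits}, since the orbits are irreducible. The cubics $X_{\tau_\pm}$ are nodal with $\mu$ nodes by Corollary~\ref{cor: maximal}. By Proposition~\ref{prop: isomorphisms}, they are not projectively equivalent, and their projective automorphism group is $\Sym_{n-1} \times \Sym_3$.

    Complex conjugation exchanges $X_{\tau_+}$ and $X_{\tau_-}$. If one of them were equivalent to a cubic $Y$ defined over $\RR$, the other would be equivalent to $\bar Y=Y$ as well, a contradiction. This proves (2). It also proves (3), because the Goryunov--Kalker cubic is defined over $\RR$. By Corollary~\ref{cor: orbits}, the three cubics lie on distinct connected components of $\mathcal F_n(3,\mu)$.
\end{proof}

\begin{example}
    Let $n=6$, and write $\mathrm i=\sqrt{-1}$. The cubic sixfold $X_{\tau_+}$ is defined in $\PP^8$ by
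    \begin{align*}
        x_1+\dots+x_5 &= y_1+y_2+y_3+(-3+4\mathrm i)\,y_4, \\
        x_1^3+\dots+x_5^3 &= (x_1+\dots+x_5)^3-192\,\mathrm i\,(y_1y_2y_3+y_1y_2y_4+y_1y_3y_4+y_2y_3y_4).
    \end{align*}
    Its $56$ nodes form the following four orbits under $\Sym_5 \times \Sym_3$.
    \[
        \renewcommand{\arraystretch}{1.4}
        \begin{array}{c|c|c}
            x & y & \text{size of the orbit} \\ \hline
            (1,1,1,-1,-1) & (1,\,0,\,0,\,0) & 30 \\
            (1,1,1,-1,-1) & \bigl(0,\,0,\,0,\,-\frac{3+4\mathrm i}{25}\bigr) & 10 \\
            (1,1,1,1,-1) & \bigl(\frac{1+\mathrm i}4,\,\frac{1+\mathrm i}4,\,\frac{3-\mathrm i}4,\,-\frac{1+\mathrm i}4\bigr) & 15 \\
            (1,1,1,1,1) & \bigl(\frac{3+\mathrm i}4,\,\frac{3+\mathrm i}4,\,\frac{3+\mathrm i}4,\,-\frac{9+7\mathrm i}{20}\bigr) & 1
        \end{array}
    \]
    By Theorem~\ref{thm: main}, every projective automorphism of $X_{\tau_+}$ fixes the last node. On the Goryunov--Kalker sixfold, by contrast, $\Sym_8$ permutes the $56$ nodes transitively.
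\end{example}

\end{document}
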